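# The Second-Order Term of Deterministic Identification Over Fading and Smooth Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic identification (DI) is studied beyond the leading $n\ln n$ term of the logarithm of the code size. For every smooth memoryless channel with a $d$-dimensional input, the coefficient of $n$ is shown to equal the logarithm of the Fisher volume of the input set plus $d$ times a constant that does not depend on the channel. For small error probabilities, this constant is explicit up to one absolute number, which is located within 2.4 bits per dimension. When the receiver tests for a large set of messages, the constant is determined asymptotically. As consequences, the dependence of DI on power, noise and fading is found exactly, and the sphere-packing bound is shown to be loose by an exponential factor.

**Index Terms.** Deterministic identification, fading channels, second-order asymptotics, Fisher information, Jeffreys prior, sphere packing, $K$-identification.

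## I. Introduction

Many wireless and molecular systems are event-driven. Their receivers need not reconstruct a message, as in Shannon's model [1]. They only need to know whether one particular message has been sent, and the sender does not know which message is of interest. This is the identification problem of Ahlswede and Dueck [2]. With a randomized encoder, the number of messages is doubly exponential in the block length $n$. With a deterministic encoder and a finite alphabet, it is only exponential [2], [3].

Salariseddigh, Pereg, Boche and Deppe [4] discovered that Gaussian fading channels lie between these cases. The largest deterministic identification (DI) code has $e^{Rn\ln n}$ messages, with $\frac14\le R\le1$. Later work extended this scale to other channels [5], [6] and improved the codes [7]. The value $R=\frac12$ is now known for the Gaussian, Bernoulli and Poisson channels [8]–[10].

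These results do not say what makes one channel better than another. The value $\frac12$ is the same for all powers, noise levels and error probabilities, and even for binary and real outputs. The physical parameters enter only through the term of order $n$. That term is smaller than the leading one by just a logarithmic factor, so it matters at every practical block length. To our knowledge, it has not been determined for any of these channels.

In this paper, we characterize it for all smooth memoryless channels. If the input is $d$-dimensional, the largest code size satisfies
$$
\ln M^*\approx\frac{dn}{2}\ln\frac{dn}{2\pi e\,\Gamma}+nV(W),\tag{1}
$$
with an error $o(n)$ in the sense of Definition 3. Here $V(W)$ is the logarithm of the Fisher volume of the input set, and $\Gamma$ is the same for all channels. For fast fading with channel side information (CSI) at the decoder, (1) reads
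$$
\ln M^*\approx\frac n2\ln\frac{nA\,\mathbb E[G^2]}{\sigma_Z^2\,\Gamma},
$$
where $A$ is the power, $G$ the gain and $\sigma_Z^2$ the noise variance. For small error probabilities $\lambda_1,\lambda_2$, we show that $\Gamma\sim\gamma_0\,(Q^{-1}(\lambda_1)+Q^{-1}(\lambda_2))^2$, where $\gamma_0\in[2e,135]$ is an absolute constant. We do not find its exact value. If the receiver tests for a set of $K$ messages, then $\Gamma\sim2\ln K$ as $K\to\infty$.

The geometry behind (1) has three parts. First, the input space can be cut into cells of bounded statistical diameter, which the receiver tells apart at almost no cost in volume. Second, inside a cell, every smooth channel admits the same tests as the Gaussian channel, although the cell has dimension $dn$. Hence only the number of cells depends on the channel. Third, a test inside a cell effectively sees boundedly many directions, and each codeword must be separated from all its neighbors in those directions. This is more restrictive than a minimum distance, and it yields a converse stronger than sphere packing.

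## II. Definitions and Related Work

### A. Notation

Logarithms are natural, $Q$ is the standard Gaussian tail function, and $h$ is the binary entropy function. A *test* is a measurable function with values in $[0,1]$, read as an acceptance probability. Error pairs $\lambda=(\lambda_1,\lambda_2)$ always satisfy $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2<1$. We write $\lambda+\eta=(\lambda_1+\eta,\lambda_2+\eta)$ and
$$D(\lambda)=Q^{-1}(\lambda_1)+Q^{-1}(\lambda_2).$$
By the Neyman–Pearson lemma, $\mathcal N(u,I)$ and $\mathcal N(v,I)$ can be distinguished with errors $\lambda$ if and only if $\|u-v\|\ge D(\lambda)$.

The cube of diameter $L$ in $\mathbb R^N$ is
$$\mathcal C_N(L)=\Big[-\tfrac{L}{2\sqrt N},\tfrac{L}{2\sqrt N}\Big]^N.$$
A ball of radius $r$ in $\mathbb R^N$ has volume $(2\pi er^2/N)^{N/2}e^{o(N)}$. Constants in $O(\epsilon)$ depend only on $d$.

### B. Regular Channels

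Consider a memoryless channel $W$ whose input set $\mathcal X\subset\mathbb R^d$ is closed and convex with nonempty interior. The output space $\mathcal Y$ is standard Borel, and $W(\cdot|x)$ has density $w(\cdot|x)$ with respect to a $\sigma$-finite measure $\nu$. Codewords satisfy $\sum_t c(x_t)\le nA$. Put $\psi(x)=2\sqrt{w(\cdot|x)}\in L^2(\nu)$.

**Definition 1.** The channel is *regular* if the following hold.

1. The map $\psi$ is injective and Lipschitz on $\mathcal X$, and continuously differentiable in the interior.
2. The Fisher information $J(x)$, which is the Gram matrix of the partial derivatives of $\psi$, is nonsingular for almost every $x$.
3. The cost $c\ge0$ is continuous and $A>\inf c$. If $\mathcal X$ is unbounded, then $c(x)\ge\|x\|^\alpha$ for some $\alpha>0$ and all large $\|x\|$.

Let $U$ be the set of interior points where $J$ is nonsingular. It is open and has full measure in $\mathcal X$. With $d\mu=\sqrt{\det J(x)}\,dx$, define
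$$
V(W)=\inf_{\beta>0}\Big[\beta A+\ln\int_{\mathcal X}e^{-\beta c}\,d\mu\Big].\tag{2}
$$
This number is finite. Without a cost constraint it equals $\ln\mu(\mathcal X)$.

### C. Coding

We include the $K$-identification problem [11], [12]. Ordinary DI is the case $K=1$. The integer $K$ does not depend on $n$.

**Definition 2.** An $(M,n,K,\lambda)$ code consists of $M$ codewords that satisfy the cost constraint, and a test $f_{\mathcal T}$ on $\mathcal Y^n$ for every set $\mathcal T$ of at most $K$ codewords. We require, for every codeword $u$,
$$
\mathbb E_uf_{\mathcal T}\ge1-\lambda_1\ \text{ if }u\in\mathcal T,\qquad \mathbb E_uf_{\mathcal T}\le\lambda_2\ \text{ if }u\notin\mathcal T.
$$
The largest possible $M$ is denoted by $M^*(n,\lambda)$.

**Definition 3.** The second-order rate and the second-order DI capacity are
$$
r_n(W,\lambda)=\frac1n\ln M^*(n,\lambda)-\frac d2\ln(dn),\qquad
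\mathbb S_K(W,\lambda)=\lim_{\eta\downarrow0}\liminf_{n\to\infty}r_n(W,\lambda+\eta).\tag{3}
$$
The outer limit expresses the usual convention that the errors may be $\lambda+o(1)$.

*Remark 1.* Restricting the tests to decoding sets does not change $\mathbb S_K$. Some input has a nondeterministic output, since $\psi$ is continuous and injective. Sending it $\lceil\ln n\rceil$ times lets the receiver simulate its randomization with error $o(1)$. This costs $O(\ln^2n)$ in $\ln M$, and our construction meets the cost constraint with slack.

### D. Related Work

Let $\dot C(W)$ be the DI capacity in the scale $e^{Rn\ln n}$. The following results are the closest to ours. They are not used in our proofs.

**Theorem 1** (see [8]–[10]). For the additive white Gaussian noise (AWGN), Bernoulli and Poisson channels, $\dot C=\frac12$.

**Theorem 2** (see [6]). If $\mathcal Y$ is finite, then $d_M/4\le\dot C\le d_M/2$, where $d_M$ is the lower Minkowski dimension of the set of square roots of the output distributions.

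Lower bounds for wide classes of fading laws appear in [5], rate–reliability bounds in [13], and first-order bounds for $K$-identification in [12]. Second-order results for *randomized* identification [14] concern the doubly exponential scale.

Layered codes decoded by linear tests come from [7], [8], and the device of keeping codewords with a common value of a statistic is used in [6]. Lemma 3 below builds on both ideas. Its new feature is that the loss per dimension, summed over all $\Theta(\ln n)$ layers, is arbitrarily small. The form of (1) recalls Zador's theorem in quantization [15], which also has an explicit factor and a universal constant. The same volume (2) governs minimax redundancy [16].

## III. Main Results – Regular Channels

We first define $\Gamma$. Let $m_N(L,\lambda)$ be the largest size of a code with parameters $K,\lambda$ for the channel $u\mapsto\mathcal N(u,I_N)$, with all codewords in $\mathcal C_N(L)$. Put
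$$\kappa_N(L,\lambda)=\frac1N\ln m_N(L,\lambda)-\ln L.$$
A cube of diameter $B$ is covered by $\lceil B/L\rceil^N$ cubes of diameter $L$, so
$$
\kappa_N(B,\lambda)\le\kappa_N(L,\lambda)+\ln(1+L/B).\tag{4}
$$
Hence $\liminf_N\kappa_N(L,\lambda)$ converges, as $L\to\infty$, to its infimum $\kappa(\lambda)$ over $L$. Define $\Gamma_K(\lambda)$ by
$$
-\tfrac12\ln\big(2\pi e\,\Gamma_K(\lambda)\big)=\lim_{\eta\downarrow0}\kappa(\lambda+\eta).\tag{5}
$$
It is positive and finite by Theorem 6.

Two lemmas underlie our results. The first cuts a large cube into cells that the receiver can tell apart. For $0<\delta\le\frac12$, put
$$\delta_j=\delta\,2^{-(j-1)/6},\qquad \omega(\delta)=\sum_{j\ge1}\big(h(\delta_j)+\delta_j\big).$$
Note that $\omega(\delta)\to0$ as $\delta\to0$.

**Lemma 3** (screening). Let $0<L\le B$, $\sigma>0$ and $\tau=\delta^3L/(12\sigma)$. There is $L'\in[L,3L)$ such that $\mathcal C_N(B)$ contains at least $e^{-N\omega(\delta)}(B/L')^N$ disjoint cubes of diameter $L'$, called *cells*, with the following property.

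The points of the cells can be colored with $\exp O_\delta(1+\ln^2(B/L))$ colors, and each such point $u$ has a set $\mathcal D_u\subset\mathbb R^N$, so that for every random vector $T$ with covariance at most $\sigma^2I$:

1. if $\mathbb ET=u$, then $\Pr(T\notin\mathcal D_u)\le\eta_0$;
2. if $\mathbb ET$ has the color of $u$ and lies in another cell, then $\Pr(T\in\mathcal D_u)\le\eta_0$.

Here $\eta_0=2/\tau^2$. If $T$ is Gaussian and $\tau\ge2$, one may take $\eta_0=2Q(\tau)$.

The second lemma compares a cell of a regular channel with a Gaussian cell. From now on $N=dn$ whenever $W$ is involved. For $x\in U^n$ and $\theta=(\theta_1,\dots,\theta_n)\in\mathbb R^N$, let
$$
P_\theta=\bigotimes_{t=1}^nW\big(\cdot\,\big|\,x_t+J(x_t)^{-1/2}\theta_t\big),\qquad G_\theta=\mathcal N(\theta,I_N).
$$

**Lemma 4** (transfer). Fix $L,\eta>0$. Say that two tests *match* if their expectations differ by at most $\eta$ at every $\theta\in\mathcal C_N(L)$.

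1. Let $F\subset U$ be compact. For all large $n$ and all $x\in F^n$, every test for $(P_\theta)$ matches a test for $(G_\theta)$, and conversely.
2. There is $k=k(L,\eta)$, independent of $N$, such that every test for $(G_\theta)$ matches a test for $(G_\theta)$ that depends on only $k$ linear forms.

The lemmas are proved in Appendices A and B. We can now state our main theorem.

**Theorem 5.** For every regular channel, every $K$ and every $\lambda$,
$$
\mathbb S_K(W,\lambda)=V(W)-\frac d2\ln\big(2\pi e\,\Gamma_K(\lambda)\big).\tag{6}
$$
Moreover, if $W$ and $W'$ are regular with the same $d$, then for every $\eta>0$,
$$
\liminf_{n\to\infty}\big[r_n(W',\lambda+\eta)-r_n(W,\lambda)\big]\ge V(W')-V(W).\tag{7}
$$

*Remark 2.* Statement (7) is symmetric in the two channels and has no unknown constant. Up to an arbitrarily small change in the errors, the optimal code sizes of two channels have ratio $e^{n(V(W')-V(W))+o(n)}$.

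We prove that for all small $\epsilon,\eta>0$, all sufficiently large $B$, and all $n\ge n_0(\epsilon,\eta,B)$,
$$
r_n(W,\lambda+\eta)\ge V(W)+d\,\kappa_{dn}(B,\lambda)-O(\epsilon),\tag{8}
$$
$$
r_n(W,\lambda)\le V(W)+d\,\kappa_{dn}(B,\lambda+\eta)+O(\epsilon).\tag{9}
$$
Chaining (8) for $W'$ with (9) for $W$ gives (7). Next, padding with fewer than $d$ zeros embeds $\mathcal C_{d\lfloor N/d\rfloor}(B)$ in $\mathcal C_N((1+\epsilon)B)$ for large $N$. Thus restricting $N$ to multiples of $d$ does not change $\kappa(\lambda)$, and (6) follows too.

### A. Lower Bound (Achievability Proof)

*Charts.* Write $S_x=2\nabla\psi(x)/\psi(x)$ for the score. It has mean zero and covariance $J(x)$ under $W(\cdot|x)$; see Appendix B. Given $x_0\in U$, let $T:\mathcal Y\to\mathbb R^d$ be a bounded truncation of $J(x_0)^{-1/2}S_{x_0}$. The map
$$\varphi(x)=\mathbb E_xT=\tfrac14\int T\,\psi(x)^2d\nu$$
is continuously differentiable, with Jacobian $\varphi'(x)=\mathbb E_x[TS_x^{\mathsf T}]$. As the truncation level grows, $\varphi'(x_0)\to J(x_0)^{1/2}$. For a suitable level, $\varphi$ is therefore a diffeomorphism on a neighborhood of $x_0$, on which
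$$
\big\|\varphi'(x)J(x)^{-1/2}-I\big\|_{\infty\to\infty}\le\epsilon.\tag{10}
$$
We call $\varphi$ a chart. In its coordinates, $T$ is a bounded unbiased estimate of the input.

A *box* is the preimage under a chart of a closed cube of side $b$ contained in the chart's image. Cover a large compact part of $U$, up to a null set, by finitely many disjoint open sets, each inside a chart. Fill their images with slightly separated cubes of a common small side $b$. This gives disjoint compact boxes $F_1,\dots,F_q$, with statistics $T_1,\dots,T_q$. By (10), $b^d\ge(1-\epsilon)^d\mu(F_a)$.

Let $c_a=\max_{F_a}c$ and $A'<A$. Lagrange duality over probability vectors $p$ gives
$$
\max_{\sum p_ac_a\le A'}\ \sum_ap_a\ln\frac{\mu(F_a)}{p_a}=\inf_{\beta\ge0}\Big[\beta A'+\ln\sum_a\mu(F_a)e^{-\beta c_a}\Big].
$$
Let the boxes shrink and exhaust $U$ in measure, and let $A'\uparrow A$. The minimizing $\beta$ stays bounded, because $\mu\{c<A''\}>0$ for some $A''<A$. By Fatou's lemma, the lower limit of the right side is at least $V(W)$. We can thus fix boxes and a vector $p$ with
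$$
\sum_ap_ac_a<A,\qquad H(p)+d\ln b\ge V(W)-O(\epsilon).\tag{11}
$$

*Codebook construction.* The code has three levels.

1. **Labels.** By Gilbert's argument, for some $\delta'>0$ there are $e^{n(H(p)-\epsilon)}$ words $\mathbf a\in\{1,\dots,q\}^n$ with pairwise Hamming distance at least $\delta'n$, all of one type, which tends to $p$.

2. **Cells.** For each label $\mathbf a$, the charts identify $\prod_tF_{a_t}$ with a cube of diameter $b\sqrt N$. For an input in this product, the vector $T_{\mathbf a}=(T_{a_t}(Y_t))_t$ has mean equal to the chart image of the input. Its covariance is at most $\sigma^2I$, with $\sigma$ independent of $n$. Apply Lemma 3 with $\omega(\delta)\le\epsilon$ and a constant $L$ so large that $\eta_0\le\eta/(4K)$.

3. **Local codes.** Let $x$ be the preimage of the center of a cell. Take an optimal Gaussian code in $\mathcal C_N((1-2\epsilon)L')$, and map each of its words $\theta$ to $(x_t+J(x_t)^{-1/2}\theta_t)_t$. By (10), for large $n$ the chart images of these words lie in the cell. By Lemma 4, they form a code for $W$ with errors $\lambda+\eta/2$.

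All these words meet the cost constraint by (11).

To test labels, let $(E_i)_{i\ge1}$ be a countable algebra that generates the $\sigma$-field of $\mathcal Y$. Put $\Phi(y)=(2^{-i}1_{E_i}(y))_i\in\ell^2$ and $\bar\Phi(x)=\mathbb E_x\Phi$. The map $\bar\Phi$ is continuous and injective. Hence $\|\bar\Phi(x)-\bar\Phi(x')\|^2\ge\gamma$ for some $\gamma>0$ whenever $x$ and $x'$ lie in different boxes.

Give each word $u$ its color from Lemma 3 and the additional color $\lfloor\sum_t\|\bar\Phi(u_t)\|^2\rfloor$. There are $e^{O(\ln^2n)}$ pairs of colors. Keep only the words with the most frequent pair. Their number is
$$
M\ge e^{n(H(p)-\epsilon)-\epsilon N-o(n)}\Big(\frac{b\sqrt N}{L'}\Big)^Nm_N\big((1-2\epsilon)L',\lambda\big).
$$
By (11), the second-order rate is at least $V(W)+d\,\kappa_N((1-2\epsilon)L',\lambda)-O(\epsilon)$. By (4), this is at least the right side of (8) for every $B\ge3L/\epsilon$.

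*Encoding.* The sender transmits the codeword of its message.

*Decoding.* Given $\mathcal T$, run once, for each cell that meets $\mathcal T$, the local test for the part of $\mathcal T$ in that cell. Accept if some $u\in\mathcal T$, with label $\mathbf a$, satisfies all of the following:

- the label statistic $\sum_t\langle\bar\Phi(u_t),\bar\Phi(u_t)-\Phi(Y_t)\rangle$ is at most $n^{2/3}$;
- $T_{\mathbf a}$ lies in the screening set of the chart image of $u$;
- the local test of the cell of $u$ accepts.

*Error Analysis.* The label statistic of $u$ has variance at most $n$. If $v$ is sent, its mean is
$$
\frac12\sum_t\Big(\|\bar\Phi(u_t)-\bar\Phi(v_t)\|^2+\|\bar\Phi(u_t)\|^2-\|\bar\Phi(v_t)\|^2\Big).
$$
This is zero for $v=u$, and at least $(\gamma\delta'n-1)/2$ if $v$ has another label. By Chebyshev's inequality, the label test errs with probability $o(1)$ in both cases.

The type I error is therefore at most $o(1)+\eta_0+\lambda_1+\eta/2\le\lambda_1+\eta$.

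Now let $v\notin\mathcal T$ be sent. Each member of $\mathcal T$ with another label passes with probability $o(1)$. Each member with the same label and another cell passes with probability at most $\eta_0$. The members in the cell of $v$ share one local test, which accepts with probability at most $\lambda_2+\eta/2$. The type II error is at most $\lambda_2+\eta/2+K\eta_0+o(1)\le\lambda_2+\eta$. This proves (8). ∎

### B. Upper Bound (Converse Proof)

Choose $\beta>0$ such that $Z_\beta=\int e^{-\beta c}d\mu$ satisfies $\beta A+\ln Z_\beta\le V(W)+\epsilon$.

Squared Hellinger distance is subadditive over products, and $\psi$ is Lipschitz. Hence there is $\rho>0$, independent of $n$, such that moving every letter of a word within a cube of side $\rho/\sqrt N$ changes the output law by at most $\eta/2$ in total variation. Given $\rho$ and $B$, choose a finite union $F\subset U$ of closed cubes so large that
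$$
\rho^{-d}\int_{\mathcal X\setminus F}e^{-\beta c}dx\le\epsilon B^{-d}Z_\beta.\tag{12}
$$

We cover $\mathcal X$ by tiles of two kinds. *Small tiles* are the intersections of $\mathcal X\setminus F$ with the cubes of a grid of side $\rho/\sqrt N$. *Large tiles* have the form $x+J(x)^{-1/2}\mathcal Q$, where $\mathcal Q=[-\frac B{2\sqrt N},\frac B{2\sqrt N}]^d$.

To place the large tiles, cut $F$ into finitely many cubes on each of which $J$ is nearly a constant $J_a$. Tile each cube by translates of $(1-\epsilon)J_a^{-1/2}\mathcal Q$. Each translate lies in the large tile with the same center. For large $n$, all centers lie in a fixed compact set $F'\subset U$.

Let $c(E)$ be the infimum of $c$ on a tile $E$. Convergence of Riemann sums and (12) give, for large $n$,
$$
\sum_Ee^{-\beta c(E)}\le(1+O(\epsilon))\big(\sqrt N/B\big)^dZ_\beta.
$$
The growth condition on $c$ justifies this limit when $\mathcal X$ is unbounded.

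Consider any code with errors $\lambda$. Assign each codeword to a product $E_1\times\dots\times E_n$ of tiles containing it. Every occupied product has $\sum_tc(E_t)\le nA$. Their number is therefore at most
$$
e^{\beta nA}\Big(\sum_Ee^{-\beta c(E)}\Big)^n\le\big(\sqrt N/B\big)^Ne^{n(V(W)+O(\epsilon))}.\tag{13}
$$

Fix one product and consider the codewords assigned to it. At each position with a small tile, replace all their letters by one point of that tile. The errors grow by at most $\eta/2$. The receiver can now simulate the outputs at these positions itself. We may thus replace these letters by any fixed point of $F'$, with $\theta_t=0$.

The output laws now have the form $P_\theta$, with $x\in(F')^n$ and $\theta\in\mathcal C_N(B)$. Lemma 4 turns the tests into Gaussian tests with errors $\lambda+\eta$. The product therefore holds at most $m_N(B,\lambda+\eta)$ codewords. Multiplying by (13) proves (9), and Theorem 5 follows. ∎

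## IV. Main Results – The Universal Constant

**Theorem 6.**

(a) There is an absolute constant $\gamma_0$, with $2e\le\gamma_0\le135$, such that $\Gamma_K(\lambda)\ge\gamma_0D(\lambda)^2$ for all $K$ and $\lambda$. For every fixed $K$,
$$\lim_{\lambda_1,\lambda_2\to0}\frac{\Gamma_K(\lambda)}{D(\lambda)^2}=\gamma_0.$$

(b) For every fixed $\lambda$,
$$\lim_{K\to\infty}\frac{\Gamma_K(\lambda)}{2\ln K}=1.$$

*Remark 3.* On the AWGN channel, a greedy packing gives at least $\big(nA/(\sigma_Z^2D(\lambda)^2)\big)^{n/2}$ admissible words, any two of which can be distinguished with errors $\lambda$. The proof below, together with (9), shows that every DI code is smaller by a factor of at least $(2e)^{n/2-o(n)}$. This is a loss of more than 7.3 dB. No converse based only on pairwise distances can therefore be tight at second order.

We prove (a) here, except for the construction giving $\gamma_0\le135$, which is in Appendix C. Part (b) is proved in Appendix D.

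### A. Reduction to Separated Sets

**Definition 4.** A set in $\mathbb R^N$ is *$k$-separated* if each of its points $u$ has an orthogonal projection $\Pi_u$ of rank at most $k$ such that $\|\Pi_u(v-u)\|\ge1$ for all other points $v$.

Define $\kappa_N^\circ(L,k)$ like $\kappa_N$, using the largest $k$-separated subset of $\mathcal C_N(L)$. It also satisfies (4). Hence $\sup_k\liminf_N\kappa^\circ_N(L,k)$ converges, as $L\to\infty$, to its infimum $\kappa^\circ$. Define $\gamma_0$ by $\kappa^\circ=-\frac12\ln(2\pi e\gamma_0)$. The bounds $2e\le\gamma_0\le135$ are proved independently of this subsection.

Take a Gaussian code in $\mathcal C_N(L)$ with errors $\lambda$. By Lemma 4, the test of each codeword $u$ may be replaced by one that depends only on a projection $\Pi_u$ of rank at most $k$, with errors $\lambda+\eta$. Then $\|\Pi_u(v-u)\|\ge D'=D(\lambda+\eta)$ for all other codewords $v$. Rescaling gives
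$$\kappa_N(L,\lambda)\le\kappa_N^\circ(L/D',k)-\ln D'.$$
Taking limits, $\Gamma_K(\lambda)\ge\gamma_0D(\lambda)^2$.

For the other direction, fix $\epsilon$, choose $\delta$ with $\omega(\delta)\le\epsilon$, and put $L_0=24/\delta^3$. By (4), there is $k$ such that
$$\liminf_N\inf_{L\in[L_0,3L_0]}\kappa^\circ_N(L,k)\ge\kappa^\circ-\epsilon.$$
Let $Z_k\sim\mathcal N(0,I_k)$, define $t$ by $\Pr(\|Z_k\|>t)=\lambda_1/2$, and put $\tilde D=t+Q^{-1}(\lambda_2/K)$. Then $\tilde D/D(\lambda)\to1$ as $\lambda_1,\lambda_2\to0$.

Apply Lemma 3 to an arbitrarily large cube, with $\sigma=1$ and $L=L_0\tilde D$. For small errors,
$$\eta_0=2Q(2\tilde D)\le Q(\tilde D)\le\min(\lambda_1/2,\lambda_2/K).$$
Fill each cell with an optimal $k$-separated set scaled by $\tilde D$, and keep the most frequent color. Say that $u$ passes if $Y\in\mathcal D_u$ and $\|\Pi_u(Y-u)\|\le t$.

The sent word passes with probability at least $1-\lambda_1$. Any other word passes with probability at most $\lambda_2/K$: by the projection test if it is in the same cell, and by screening otherwise. Accepting when some member of $\mathcal T$ passes gives a code with errors $\lambda$.

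Counting yields $\kappa(\lambda)\ge\kappa^\circ-2\epsilon-\ln\tilde D$, that is, $\Gamma_K(\lambda)\le e^{4\epsilon}\gamma_0\tilde D^2$. This proves the limit in (a). By monotonicity in $\lambda$, it also shows that $\Gamma_K(\lambda)$ is always finite.

### B. A Converse Beyond Sphere Packing

We show that $\gamma_0\ge2e$. Let $X$ be uniform on a set of $M$ points in $\mathcal C_N(L)$. For $s>0$, let $T=X+Z$, where $Z\sim\mathcal N(0,\frac sNI)$ is independent of $X$. Write $I(s)=I(X;T)$.

Each coordinate of $\sqrt NT$ is a point of an interval of length $L$ plus noise of variance $s$. Compare its law with the density proportional to $\exp(-\mathrm{dist}(y,\text{interval})/\sqrt L)$. This bounds its entropy by $\ln(L+2\sqrt L)+\sqrt{s/L}$. Therefore
$$
\frac1NI(s)\le\ln L-\frac12\ln(2\pi es)+o_L(1),\tag{14}
$$
where $o_L(1)\to0$ as $L\to\infty$ for fixed $s$, uniformly in $N$.

Let $\hat X=\mathbb E[X|T]$, $\Delta=\hat X-X$, $\Sigma=\mathrm{Cov}(X|T)$ and $\mathrm{mmse}(s)=\mathbb E\|\Delta\|^2\le L^2$. We use the Gaussian-channel identities [17], [18]
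$$
I'(s)=-\frac N{2s^2}\,\mathrm{mmse}(s),\qquad \mathrm{mmse}'(s)=\frac N{s^2}\,\mathbb E\,\mathrm{tr}\,\Sigma^2.\tag{15}
$$
The use of the second identity to make posterior fluctuations small is familiar from Bayesian inference; see [19].

**Lemma 7.** Suppose that the sets are $k$-separated, with $k,L,s$ fixed and $s\ne4$. If $\mathbb E\,\mathrm{tr}\,\Sigma^2\to0$ along a sequence of dimensions, then along that sequence
$$
\limsup\mathrm{mmse}(s)\le\bar m(s):=\begin{cases}0,&s<4,\\ \frac s2\big(1+\sqrt{1-4/s}\big),&s>4.\end{cases}
$$

*Proof.* Let $X'$ be a conditionally independent copy of $X$ given $T$, and put $\Delta'=\hat X-X'$. Given $(X,T)$, the vector $\Delta'$ is centered with covariance $\Sigma$. Hence $\langle\Delta,\Delta'\rangle$ and $\Pi_X\Delta'$ tend to zero in probability.

Given $T$, the vector $\Delta$ is centered with covariance $\Sigma$, and $\|T-\hat X\|\le\|Z\|+L$. Hence $\langle\Delta,T-\hat X\rangle\to0$ in probability. Since $Z=(T-\hat X)+\Delta$, we get
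$$\langle\Delta,Z\rangle=\|\Delta\|^2+o_P(1).$$
As $Z$ is independent of $X$, also $\Pi_XZ\to0$ and $\|Z\|^2\to s$ in probability. Bessel's inequality, for the range of $\Pi_X$ and the vector $Z-\Pi_XZ$, now gives
$$
\|\Pi_X\Delta\|^2\le\|\Delta\|^2-\|\Delta\|^4/s+o_P(1).\tag{16}
$$

If $X'=X$, then $\|\Delta\|^2=\langle\Delta,\Delta'\rangle=o_P(1)$. If $X'\ne X$, then separation and $X'-X=\Delta-\Delta'$ give $\|\Pi_X\Delta\|\ge1-o_P(1)$, so the right side of (16) is at least $1-o_P(1)$.

The inequality $y-y^2/s\ge1$ has no solution for $s<4$, and its largest solution for $s>4$ is $\bar m(s)$. Thus $\|\Delta\|^2\le\bar m(s)+o_P(1)$ in all cases. The claim follows because $\|\Delta\|\le L$. ∎

Separated points are at distance at least 1. At $s=1/5$, nearest-neighbor decoding of $X$ therefore succeeds with probability tending to one. By Fano's inequality and (15), for any $s_0>4$,
$$
(1-o(1))\frac{\ln M}N\le\frac{I(s_0)}N+\frac12\int_{1/5}^{s_0}\frac{\mathrm{mmse}(s)}{s^2}ds+o(1).
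$$
Also by (15), $\int_{1/5}^{s_0}\mathbb E\,\mathrm{tr}\,\Sigma^2ds\le s_0^2L^2/N$. So every sequence of dimensions has a subsequence along which Lemma 7 applies for almost every $s$. By the reverse Fatou lemma, we may replace $\mathrm{mmse}$ by $\bar m$ in the upper limit.

The substitution $z=\sqrt{1-4/s}$ gives, as $s_0\to\infty$,
$$
\int_4^{s_0}\frac{\bar m(s)}{s^2}ds=\ln\frac{s_0}4-\int_0^1\frac{z\,dz}{1+z}+o(1)=\ln\frac{s_0}{2e}+o(1).
$$
Insert (14), and let $N$, $L$ and $s_0$ tend to infinity in this order. The bound does not depend on $k$, and it gives $\kappa^\circ\le-\frac12\ln(2\pi e\cdot2e)$. ∎

## V. Channels with Fast and Slow Fading

Let the noise be white Gaussian with variance $\sigma_Z^2$, and write $\Gamma=\Gamma_K(\lambda)$.

**Corollary 8.**

(a) *Fast fading, CSI at the decoder.* Let $Y_t=\mathbf G_tx_t+Z_t$, with $x_t\in\mathbb R^d$ and $\sum_t\|x_t\|^2\le nA$. Let the matrices $\mathbf G_t$ be i.i.d., with $\mathbb E[\mathbf G^{\mathsf T}\mathbf G]$ finite and nonsingular. Then
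$$\mathbb S_K=\frac12\ln\det\frac{A\,\mathbb E[\mathbf G^{\mathsf T}\mathbf G]}{d\,\sigma_Z^2\,\Gamma}.$$

(b) *Slow fading, CSI at the decoder.* Let $Y_t=gx_t+Z_t$ be scalar, with power $A$ and errors maximized over $g\in\mathcal G$, as in [4]. If $g_*=\inf_{\mathcal G}|g|>0$, then
$$\mathbb S_K=\frac12\ln\frac{Ag_*^2}{\sigma_Z^2\,\Gamma}.$$

(c) *Fast fading without CSI.* Let $Y_t=G_tx_t+Z_t$, with $G_t$ i.i.d. $\mathcal N(0,\sigma_G^2)$ and $x_t^2\le A$. Then
$$\mathbb S_K=\ln\ln\Big(1+\frac{A\sigma_G^2}{\sigma_Z^2}\Big)-\frac12\ln(4\pi e\,\Gamma).$$

*Proof.* In (a), the output is $(Y,\mathbf G)$ and
$$\langle\psi(x),\psi(x')\rangle=4\,\mathbb E\exp\big(-\|\mathbf G(x-x')\|^2/8\sigma_Z^2\big).$$
This kernel is twice continuously differentiable. The channel is thus regular, with constant $J=\mathbb E[\mathbf G^{\mathsf T}\mathbf G]/\sigma_Z^2$. Formula (2) gives $V=\frac d2\ln(2\pi eA/d)+\frac12\ln\det J$.

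In (b), a code must work for every fixed $g\in\mathcal G$, so (a) gives the converse. For achievability, the decoder multiplies the output by $g_*/g$ and adds noise, which simulates the gain $g_*$.

In (c), only $|x|$ matters, so take $\mathcal X=[0,\sqrt A]$. Then $\sqrt{J(x)}=\sqrt2\,\sigma_G^2x/(\sigma_Z^2+\sigma_G^2x^2)$, whose integral is $\ln(1+A\sigma_G^2/\sigma_Z^2)/\sqrt2$. ∎

*Remark 4.* With CSI, fast fading costs nothing at second order compared with an AWGN channel of the same mean received power. In transmission it does cost, by Jensen's inequality. Theorem 5 also gives $V=\ln\pi$ for the Bernoulli channel, parametrized by $\sin^2x$. For the Poisson channel with intensity $x^2\in[a,b]$, it gives $V=\ln(2\sqrt b-2\sqrt a)$.

## VI. Conclusion

The Fisher volume is the figure of merit for deterministic identification over smooth channels. It determines the ratio of the optimal code sizes of any two such channels of equal dimension, up to a subexponential factor. What remains is a single Gaussian packing problem. It differs from ordinary sphere packing because each codeword must be separated from all others within boundedly many directions.

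Two questions are left open. The first is the value of $\gamma_0$, for which our bounds differ by less than 2.4 bits per dimension. The second is whether the lower limit in (3) is a limit. By (7), this question reduces to the AWGN channel.

## Appendix A: Proof of Lemma 3

Let $j_*\ge0$ be maximal with $\prod_{j\le j_*}(2+\delta_j)\le B/L$. Put $a_{j_*}=B$ and $a_{j-1}=a_j/(2+\delta_j)$. Then $L'=a_0\in[L,3L)$ and $j_*\le\log_2(B/L)$.

A cube of diameter $a_j$ has $2^N$ corner subcubes of diameter $a_{j-1}$, indexed by binary words. Keep those indexed by a code with minimum distance at least $\delta_jN$ and at least $2^Ne^{-Nh(\delta_j)}$ words. Start with $\mathcal C_N(B)$ and repeat down to diameter $a_0$. The number of resulting cells is at least
$$\prod_j2^Ne^{-Nh(\delta_j)}\ge e^{-N\omega(\delta)}(B/L')^N.$$

Two different retained subcubes of a level-$j$ cube are separated by a gap $\delta_ja_{j-1}/\sqrt N$ in at least $\delta_jN$ coordinates. Their squared distance is therefore at least $g_j=\delta_j^3a_{j-1}^2$.

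Let $z_j$ be the center of the level-$j$ cube containing $u$, so that $\|u-z_j\|\le\frac32a_{j-1}$. Color $u$ by the list $\big(\lfloor2\|u-z_j\|^2/g_j\rfloor\big)_j$. Its $j$th entry takes at most $6/\delta_j^3$ values, which gives the stated number of colors. Put
$$\mathcal D_u=\{y:\langle u-y,u-z_j\rangle\le g_j/8\ \text{ for }1\le j\le j_*\}.$$

Let $v$ have the color of $u$ and lie in another cell. Let $j$ be the lowest level at which they share a cube. Then
$$
\langle u-v,u-z_j\rangle=\tfrac12\big(\|u-v\|^2+\|u-z_j\|^2-\|v-z_j\|^2\big)\ge g_j/4.
$$
So either error requires some statistic $\langle T,u-z_j\rangle$ to deviate from its mean by $g_j/8$ in a specified direction. Measured in standard deviations, this is at least
$$\frac{g_j}{12\sigma a_{j-1}}\ge\tau\,2^{(j-1)/2}.$$
Chebyshev's inequality and a sum over $j$ give $2/\tau^2$. In the Gaussian case, $Q(\sqrt2x)\le Q(x)/2$ for $x\ge2$, so the sum is at most $2Q(\tau)$. ∎

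## Appendix B: Proof of Lemma 4

Let $\Lambda_\theta$ be the density, with respect to $P_0$, of the absolutely continuous part of $P_\theta$. Its Gaussian counterpart is $\Lambda^G_\theta=\exp(\langle\theta,y\rangle-\|\theta\|^2/2)$. Step 1 is Le Cam's local asymptotic normality argument [20]. Step 3 is the weak regularity argument of [21], [22], applied to likelihood ratios.

**Step 1: finitely many likelihood ratios.** Since $\psi\ge0$, its derivative at an interior point vanishes almost everywhere on $\{\psi(x)=0\}$. Together with $\|\psi\|=2$, this shows that $S_x$ has mean zero and covariance $J(x)$. Moreover,
$$
\mathbb E_x\big[\|S_x\|^2;\|S_x\|>C\big]\le4\int\big(\|\nabla\psi(x)\|-C\psi(x)/4\big)_+^2d\nu.
$$
The right side is continuous in $x$ and decreases to zero as $C\to\infty$. By Dini's theorem, the squared scores are uniformly integrable over $F$.

Put $h_t=J(x_t)^{-1/2}\theta_t=O(n^{-1/2})$ and $R_t=2\big(\psi(x_t+h_t)/\psi(x_t)-1\big)(Y_t)$. Under $P_0$, uniform differentiability of $\psi$ near $F$ gives
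$$
\mathbb E\big(R_t-\langle h_t,S_{x_t}\rangle\big)^2=o(1/n),\qquad
\mathbb ER_t=-\tfrac14\|\psi(x_t+h_t)-\psi(x_t)\|^2=-\tfrac14\|\theta_t\|^2+o(1/n).
$$
Let $\xi_\theta=\sum_t\langle h_t,S_{x_t}\rangle$. Independence and uniform integrability yield
$$\sum_tR_t=\xi_\theta-\tfrac14\|\theta\|^2+o_P(1),\qquad \sum_tR_t^2=\|\theta\|^2+o_P(1),\qquad \max_t|R_t|=o_P(1).$$
Hence
$$\ln\Lambda_\theta=2\sum_t\ln(1+R_t/2)=\xi_\theta-\tfrac12\|\theta\|^2+o_P(1).$$

The variables $\xi_\theta$ have covariances $\langle\theta,\theta'\rangle$ and satisfy Lindeberg's condition. Now take any sequence of base points and of parameters $\theta^0,\dots,\theta^k$, with $k$ fixed. Along a subsequence where the Gram matrices converge, $(\Lambda_{\theta^i})_i$ under $P_0$ and $(\Lambda^G_{\theta^i})_i$ under $G_0$ have the same limit law. Every sequence has such a subsequence. Thus, for each bounded continuous $\Psi$,
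$$
\mathbb E_{P_0}\Psi\big((\Lambda_{\theta^i})_i\big)-\mathbb E_{G_0}\Psi\big((\Lambda^G_{\theta^i})_i\big)\to0,\tag{17}
$$
uniformly over $x\in F^n$ and $\theta^i\in\mathcal C_N(L)$.

**Step 2: truncation.** Put $\eta'=\eta/4$. Choose $C=C(L,\eta)$ with $\mathbb E_{G_0}\min(\Lambda^G_\theta,C)\ge1-\eta'/2$ for all $\|\theta\|\le L$. Write $\bar\Lambda_\theta=\min(\Lambda_\theta,C)$, and likewise for $G$. For every test $f$,
$$
0\le\mathbb E_\theta f-\mathbb E_0[f\bar\Lambda_\theta]\le1-\mathbb E_0\bar\Lambda_\theta\le\eta'.\tag{18}
$$
This holds in the Gaussian family for all $N$. By (17), it holds in the family $(P_\theta)$ for large $n$.

**Step 3: simplifying a test.** Work in either family. Given $f$, start with $f_0=0$. As long as some $\theta\in\mathcal C_N(L)$ has $|\mathbb E_0[(f-f_i)\bar\Lambda_\theta]|>\eta'$, let $f_{i+1}$ be $f_i\pm(\eta'/C^2)\bar\Lambda_\theta$ clipped to $[0,1]$. The sign is that of the expectation.

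Each step lowers $\mathbb E_0(f-f_i)^2$ by at least $(\eta'/C)^2$. The procedure therefore stops after $k\le(C/\eta')^2$ steps, at a test
$$f_k=\Psi(\bar\Lambda_{\theta^1},\dots,\bar\Lambda_{\theta^k}),\qquad \sup_\theta\big|\mathbb E_0[(f-f_k)\bar\Lambda_\theta]\big|\le\eta'.$$
The continuous function $\Psi$ depends only on $k$ and the signs, so it belongs to a fixed finite list.

In the Gaussian family, $f_k$ depends only on the forms $\langle\theta^i,y\rangle$, and (18) proves part 2.

For part 1, let $g$ be the same function $\Psi$ of the corresponding truncated likelihood ratios of the other family. By (17), $\mathbb E_0[f_k\bar\Lambda_\theta]$ and its counterpart for $g$ differ by $o(1)$, uniformly. With (18), the expectations of $f$ and $g$ differ by at most $3\eta'+o(1)\le\eta$. ∎

## Appendix C: Proof That $\gamma_0\le135$

We use a random tree code with orthogonal increments, as in [8], but with many closely spaced layers. Let $c_0=16/(567e^{4/3})>1/135$, and define
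$$
\zeta(p)=\begin{cases}1+9p/112,&0\le p\le16,\\ c_0\,p\,(1+t)^4e^{4t/(1+t)},\quad t=p^{-1/4},&p\ge16.\end{cases}
$$
Both branches equal $16/7$ at $p=16$. On the second, $\zeta'=\zeta/(p(1+t)^2)$, which decreases from $4/63<9/112$. So $\zeta$ is increasing and concave, and $\zeta(p)\ge c_0p$. Also,
$$
\int_0^p\sqrt{\zeta'}=(\sqrt p-1)\sqrt{\zeta(p)}\qquad(p\ge16).
$$
Indeed, both sides equal $12/\sqrt7$ at $p=16$, and both have derivative $\sqrt{\zeta/p}/(1+t)$.

Fix $P>16$ and a small $\epsilon$. Choose $0=p_0<p_1=16<\dots<p_k=P$. Write $\zeta_j=\zeta(p_j)$, and let $\Delta p_j,\Delta\zeta_j$ be the increments. If the partition of $[16,P]$ is fine enough, then for all $i\ge1$,
$$
E_i:=\sum_{j\le i}\sqrt{\Delta p_j\,\Delta\zeta_j}\le(\sqrt{p_i}-1+\epsilon)\sqrt{\zeta_i}.\tag{19}
$$

Build a tree from level $k$ down to level 1. Below each path $(\mathbf e_k,\dots,\mathbf e_{j+1})$, draw $\lfloor(\zeta_j/\zeta_{j-1})^{N/2}\rfloor$ independent unit vectors $\mathbf e_j$, uniformly among those orthogonal to the path. Each leaf gives a point $u=\sum_j\sqrt{\Delta p_j}\,\mathbf e_j$ of norm $\sqrt P$. There are at least $2^{-k}(c_0P)^{N/2}$ leaves.

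Fix a leaf $u$ and a level $i$, and let $\mathbf a=p_i^{-1/2}\sum_{j\le i}\sqrt{\Delta p_j}\,\mathbf e_j$. Let $v$, with vectors $\mathbf e'_j$, be a leaf whose path first differs from that of $u$ at level $i$. Put $\alpha_j=\langle\mathbf a,\mathbf e_j'\rangle$. Then
$$\langle\mathbf a,u-v\rangle=\sqrt{p_i}-\sum_{j\le i}\sqrt{\Delta p_j}\,\alpha_j.$$

For $l\le i$, there are at most $(\zeta_i/\zeta_{l-1})^{N/2}$ partial paths $(\mathbf e'_i,\dots,\mathbf e'_l)$. Given the common path, each is a uniform orthonormal frame in its orthogonal complement, independent of $\mathbf a$. Thus $\sum_{j=l}^i\alpha_j^2$ has a beta law, and for fixed $y\in(0,1)$ it exceeds $1-y$ with probability at most $y^{N/2}e^{o(N)}$. By a union bound, for any fixed $\epsilon'>0$, with probability tending to one,
$$
\sum_{j=l}^i\alpha_j^2\le1-\frac{\zeta_{l-1}}{\zeta_i}+\epsilon'=\sum_{j=l}^i\frac{\Delta\zeta_j}{\zeta_i}+\epsilon'\qquad\text{for all }v,\ i,\ l.
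$$
For some tree, at least half of the leaves $u$ have this property. Keep those leaves.

By concavity, $b_j=\sqrt{\Delta p_j/\Delta\zeta_j}$ is nondecreasing in $j$. Summation by parts gives $\sum_{j\le i}b_j\alpha_j^2\le E_i/\zeta_i+\epsilon'b_k$. Since $\sum_{j\le i}\Delta p_j/b_j=E_i$, the Cauchy–Schwarz inequality and (19) give, for small $\epsilon'$,
$$
\sum_{j\le i}\sqrt{\Delta p_j}\,\alpha_j\le\sqrt{E_i\big(E_i/\zeta_i+\epsilon'b_k\big)}\le\sqrt{p_i}-1+2\epsilon.
$$
So $\langle\mathbf a,u-v\rangle\ge1-2\epsilon$. Let $\Pi_u$ project onto the span of $\mathbf e_1,\dots,\mathbf e_k$. After scaling, the kept leaves form a $k$-separated set in the ball of radius $R=\sqrt P/(1-2\epsilon)$.

Take a grid of cubes of diameter $L$. Those that meet this ball lie in the ball of radius $R+L$. The fullest of them gives
$$\liminf_N\kappa_N^\circ(L,k)\ge\frac12\ln\frac{c_0P}{2\pi e(R+L)^2}.$$
Let $P\to\infty$ and $\epsilon\to0$ with $L$ fixed. This yields $\gamma_0\le1/c_0<135$. ∎

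## Appendix D: Proof of Theorem 6(b)

Fix a small $\epsilon>0$. Terms $o_K(1)$ vanish as $K\to\infty$, uniformly in the dimension and the cube.

### A. Converse

Let $r^2=2(1-\epsilon)\ln K$. We claim that, for large $K$, a ball of radius $r$ holds fewer than $2K^2$ codewords of any Gaussian code with errors $\lambda+\eta$, for a fixed small $\eta$. The argument is soft covering, as in [23].

Suppose otherwise, and center the ball at the origin. Draw two independent lists of $K$ codewords, i.i.d. uniformly from those in the ball. The lists are disjoint with probability at least $\frac12$. When they are, the test for the first list shows that their average output laws are at total variation distance at least $1-\lambda_1-\lambda_2-2\eta$.

On the other hand, $\ln\Lambda_u^G\sim\mathcal N(\|u\|^2/2,\|u\|^2)$ under $G_u$. The event $\Lambda^G_u>K^{1-\epsilon/2}$ therefore has $G_u$-probability $o_K(1)$. Outside this event, $\Lambda^G_u$ has second moment at most $K^{1-\epsilon/2}$ under $G_0$. By the Cauchy–Schwarz inequality, the expected $L^1$ distance between the two averages is at most $o_K(1)+(2K^{-\epsilon/2})^{1/2}$. This is a contradiction for large $K$.

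Now use the notation of Section IV-B with $s<r^2$. With probability tending to one, $X$ is among the fewer than $2K^2$ codewords within distance $r$ of $T$. Fano's inequality gives $(1-o(1))\ln M\le I(s)+\ln(4K^2)$. By (14), $\Gamma_K(\lambda)\ge r^2$.

### B. Achievability

We need an estimate of progressive-mixture type; compare [24].

**Lemma 9.** Let $\mathcal T\subset\mathbb R^N$ have at most $K$ points. There is a randomized estimate $\bar X$, computed from $Y\sim\mathcal N(u,I)$, such that for every $u\in\mathcal T$,
$$\Pr\big(\|\bar X-u\|^2>2(1+\epsilon)\ln K\big)=o_K(1).$$

*Proof.* Adding an independent Brownian bridge to $sY$ produces a path $Y_s=su+B_s$, $0\le s\le1$, where $B$ is a Brownian motion. Let $\hat X_s$ be the posterior mean given $Y_s$ under the uniform prior on $\mathcal T$. Put $\bar X=\int_0^1\hat X_s\,ds$ and
$$\mathcal E=\int_0^1\|\hat X_s-u\|^2ds\ge\|\bar X-u\|^2.$$

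The process
$$\Lambda_s=|\mathcal T|^{-1}\sum_{v\in\mathcal T}\exp\big(\langle v-u,B_s\rangle-s\|v-u\|^2/2\big)$$
satisfies $d\Lambda_s=\Lambda_s\langle\hat X_s-u,dB_s\rangle$. The term $v=u$ gives $\Lambda_1\ge1/K$. With $\mathcal M=\int_0^1\langle\hat X_s-u,dB_s\rangle$, we thus have $\mathcal M-\mathcal E/2\ge-\ln K$.

For $0<a<1$, the inequality $\mathbb E\exp(a\mathcal M-a^2\mathcal E/2)\le1$ now gives $\mathbb E\exp(a(1-a)\mathcal E/2)\le K^a$. Choose $a$ with $(1-a)(1+\epsilon)>1$ and apply Markov's inequality. ∎

*Codebook construction.* Put $r^2=2(1+\epsilon)^2\ln K$ and $R=(1+2\epsilon)r$. Apply Lemma 3 to an arbitrarily large cube $\mathcal C_N(B)$, with $\omega(\delta)\le\epsilon$, $L=r/3$ and $\sigma^2=1+1/\epsilon$. Then $\eta_0=o_K(1)$. Some color class $\Omega$ has volume at least $e^{-\epsilon N-o(N)}(B/\sqrt N)^N$.

We build a random multiple packing (compare [25]) inside $\Omega$. Draw $\lfloor\mathrm{Vol}(\Omega)/\mathrm{Vol}(\text{ball of radius }R)\rfloor$ independent uniform points of $\Omega$. Delete a point $u$ in either of two cases.

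1. Another point is within distance $r$ of $u$. This has probability at most $(r/R)^N$.
2. Some ball of radius $r$ contains $u$ and $\ell$ other points. Taking an $\epsilon r$-net of the possible centers, this has probability at most $(3/\epsilon)^N((1+\epsilon)r/R)^{\ell N}$.

Both probabilities vanish as $N\to\infty$ if $\ell=\ell(\epsilon)$ is large enough. So we may keep half of the points. Each cell then holds at most one codeword, and each ball of radius $r$ holds at most $\ell$.

*Decoding.* With an independent $Z'\sim\mathcal N(0,I)$, form $Y'=Y+\sqrt\epsilon Z'$ and $Y''=Y-Z'/\sqrt\epsilon$. These are independent observations with noise variances $1+\epsilon$ and $\sigma^2$. Compute the estimate $\bar X$ of Lemma 9 from $Y'$, after rescaling. Accept if $Y''\in\mathcal D_u$ for some $u\in\mathcal T$ within distance $r$ of $\bar X$.

*Error Analysis.* By Lemma 9, the type I error is at most $o_K(1)+\eta_0$. There are at most $\ell$ candidates, chosen independently of $Y''$, so the type II error is at most $\ell\eta_0$. Both are below the prescribed levels for large $K$.

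Counting gives $\kappa(\lambda)\ge-\epsilon-\frac12\ln(2\pi eR^2)$, that is, $\Gamma_K(\lambda)\le e^{2\epsilon}R^2$. Since $\epsilon$ is arbitrary, Theorem 6(b) follows. ∎
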